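\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Parent Hamiltonians for quantum Hall states]{$C_2$-cofinite vertex algebras and parent Hamiltonians for quantum Hall states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a quantum Hall trial state with a $C_2$-cofinite chiral algebra has a parent Hamiltonian made of finitely many few-body projectors. The zero modes of this Hamiltonian give exactly the trial ground states for every number of particles, and exactly the edge and quasihole wave functions of the conformal field theory for large numbers of particles.
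\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}

Since the work of Moore and Read \cite{MR91}, trial wave functions for the fractional quantum Hall effect have been constructed as correlation functions of vertex algebras. One takes a vertex algebra $V$ with a $U(1)$ current and a field $a(z)$ of charge $1$, the \emph{electron}, whose operator product with itself is regular. The \emph{conformal wave functions} of $N$ particles are the polynomials
\begin{equation}\label{eq:intro1}
\Psi(z_1,\dots,z_N)=\varphi\big(a(z_1)\cdots a(z_N)\vac\big)\,,
\end{equation}
where $\varphi$ lies in the graded dual of $V$. Those of lowest degree are the trial ground states, and those of slightly higher degree are the edge excitations. If $a$ has conformal weight $h$ and the filling factor is $1/\beta$, the excitation is measured by the \emph{level}
\begin{equation}\label{eq:intro2}
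\lev\Psi=\deg\Psi+hN-\tfrac12\beta N^2\,.
\end{equation}

A \emph{special Hamiltonian} is an operator on the lowest Landau level of the form
\begin{equation}\label{eq:intro3}
H=\sum_{n\leq n_*}\ \sum_{i_1<\dots<i_n}\Pi_n^{(i_1,\dots,i_n)}\,.
\end{equation}
Here $\Pi_n$ is the orthogonal projector onto the span of finitely many homogeneous polynomials in the relative coordinates of $n$ particles, and neither $n_*$ nor the $\Pi_n$ depend on $N$, see \cite{Hal83,SRC07}. The polynomials annihilated by $H$ are its \emph{zero modes}. The parent Hamiltonian problem asks whether a given trial state is the unique densest zero mode of some special Hamiltonian, and whether the Hamiltonian can be chosen so that its edge and quasihole zero modes are the conformal ones. We refer to \cite{Rea09,JRS13,Sim20} for the role of this property.

The answer is known to be positive for the Laughlin states \cite{Hal83,TK85}, the Moore--Read state \cite{GWW91}, the Read--Rezayi states \cite{RR99} and the Gaffnian \cite{SRCB07}. The work closest to ours is that of Jackson, Read and Simon \cite{JRS13}. They formulated the problem in terms of relations in the algebra generated by the modes of $a(z)$, and solved it for a state related to the $N=1$ superconformal algebra and for the states built from the minimal models $M(3,p)$. Such results rest on explicit bases and presentations, as in \cite{FS94,FJM02}. To our knowledge no general existence theorem was available, and no parent Hamiltonian was known for the tricritical Ising state (Example \ref{ex:tci}).

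In the present paper we solve the problem under Zhu's condition \cite{Zhu96} that $C_2(V)=\operatorname{span}\{u_{(-2)}v\}$ has finite codimension in $V$. Neither unitarity nor semisimplicity is assumed. The particles may be bosons or fermions, and they may carry a spin or layer index, so that $a$ ranges over a finite-dimensional space $E$. The precise hypotheses on $(V,E)$ are collected in Definition \ref{def:datum} under the name \emph{Hall datum}.

\begin{theorem}\label{thm:main}
Let $(V,E)$ be a Hall datum such that $V$ is $C_2$-cofinite, and let $\ell\geq0$. There is a special Hamiltonian $H$ which annihilates all conformal wave functions and has the following properties.
\begin{enumerate}[(a)]
\item For every $N$, every homogeneous zero mode of level at most $\ell$ is conformal.
\item For every $\lambda$ and all sufficiently large $N$, formula \eqref{eq:intro1} identifies the zero modes of level $\lambda$ with the dual of the subspace of $V$ of charge $N$ and level $\lambda$.
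\item For every $c\geq0$ and all sufficiently large $N$, every zero mode of degree at most $\beta N+c$ in each variable is conformal.
\end{enumerate}
\end{theorem}

In the usual situation the subspace of $V$ of charge $N$ and level $0$ has dimension at most one. Then (a) says that the trial ground state, for each $N$ for which it is nonzero, is the unique zero mode of lowest degree. Part (b) says that the whole edge spectrum of the single Hamiltonian $H$ is given by $V$. Part (c) concerns the sphere with a fixed number of quasiholes. We do not claim that $H$ has a spectral gap, nor that all its zero modes are conformal when the level is large compared with $N$.

The proof goes as follows. Let $P\subset V$ be the commutative subalgebra generated by $E$. It contains a vertex operator $e^\alpha$, formed by a cluster of $k$ electrons. Insertion of such a cluster makes $P$ a module over a polynomial ring $B=\mb C[\xi_0,\xi_1,\dots]$, and $V=P[\xi_0^{-1}]$. A Hamiltonian is given by an algebra $Q$ which satisfies only finitely many of the relations of $P$. An argument with Zhu's algebra shows that finitely many relations suffice to get $Q[\xi_0^{-1}]=V$.

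This localization says nothing about zero modes which contain no clusters, and a priori these could be as dense as the ground state, or denser. Excluding them is the main difficulty. We prove in Theorem \ref{thm:dilute} that conformal wave functions without clusters have strictly smaller density than the ground state. By an elementary inequality, this property already follows from finitely many relations. The proof of Theorem \ref{thm:dilute} adapts to vertex algebras Levi's method for the low power theorem of differential algebra \cite{Lev42,Rit50}, with Koszul cycles in place of a determinant.

In Section \ref{sec:2} we set up the problem and prove the density inequality. In Section \ref{sec:3} we construct the action of $B$ and the localization. Section \ref{sec:4} is devoted to Theorem \ref{thm:dilute}, and Section \ref{sec:5} to the proof of Theorem \ref{thm:main}.

All vector spaces are over $\mb C$. Vertex algebras and commutative algebras are understood in the super sense.

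\section{Hall data, wave functions and special Hamiltonians}\label{sec:2}

\subsection{Definition of a Hall datum}\label{sec:2.1}

We use the notation of \cite{Kac98}. Let $V$ be a vertex algebra with conformal vector $\omega$, graded by conformal weights in $\frac12\mb Z_{\geq0}$. We assume that the weight spaces are finite-dimensional and that the weight $0$ space is $\mb C\vac$.

\begin{definition}\label{def:datum}
A \emph{Hall datum} consists of $V$ and a finite-dimensional subspace $E\subset V$, subject to the following conditions.
\begin{enumerate}[(i)]
\item $V$ contains the lattice vertex algebra of $\mb Z\alpha$, with its usual conformal weights, where $(\alpha|\alpha)=kb$ and $k,b$ are positive even integers. We let $J=\alpha/b$ and $\beta=b/k$.
\item The \emph{charge} $J_0$ is diagonalizable with integer eigenvalues, and the \emph{level} $L_0-\frac12\beta J_0^2$ has non-negative eigenvalues.
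\item All elements of $E$ have charge $1$, the same conformal weight $h$ and the same parity. Moreover $J_nE=0$ for $n>0$, and $a_{(n)}a'=0$ for $a,a'\in E$ and $n\geq0$.
\item The vertex subalgebra $P$ generated by $E$ contains $e^\alpha$, and $V$ is generated by $E$ and $e^{-\alpha}$.
\end{enumerate}
\end{definition}

Condition (iv) says that the trial state of $k$ particles is nonzero and that $V$ is the chiral algebra which it generates. The evenness of $k$ and $b$ is no restriction, because $\alpha$ may be replaced by $2\alpha$. We denote by
$$
s=h-\tfrac12\beta\geq0
$$
the level of $E$. On $V$, as on any module over the lattice vertex algebra, we have
\begin{equation}\label{eq:vertex}
Y(e^{\pm\alpha},z)=\xi(z)^{\pm1}\Delta(z)^{\pm1}\,,
\end{equation}
where
\begin{equation}\label{eq:Delta}
\xi(z)=S\exp\Big(b\sum_{n>0}\frac{J_{-n}}{n}z^n\Big)\,,\qquad
\Delta(z)=z^{bJ_0}\exp\Big(-b\sum_{n>0}\frac{J_n}{n}z^{-n}\Big)\,.
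\end{equation}
The operator $S$ is invertible, commutes with $J_n$ for $n\neq0$, raises the charge by $k$ and preserves the level.

\begin{example}\label{ex:tci}
Let $W=L(\frac7{10},0)\oplus L(\frac7{10},\frac32)$ be the simple $N=1$ superconformal vertex algebra of central charge $\frac7{10}$, with odd generator $G$. Let $(\gamma|\gamma)=\beta\geq3$ be an integer. Let $V\subset W\otimes V_{\mb Z\gamma}$ be the subalgebra in which the even and odd parts of $W$ are paired with the even and odd multiples of $\gamma$, respectively. With $a=G\otimes e^\gamma$ and $\alpha=2\gamma$ we get a Hall datum with $k=2$, which defines the tricritical Ising state. The algebra $V$ is a sum of two irreducible modules over $L(\frac7{10},0)\otimes V_{\mb Z\alpha}$, hence it is $C_2$-cofinite by \cite{DLM00,ABD04}.
\end{example}

\subsection{Clustering algebras}\label{sec:2.2}

We recall the duality between algebras of modes and spaces of polynomials, cf.\ \cite{FS94,JRS13}. Let $A$ be the free commutative algebra on the symbols $a_n$, $n\geq0$, linear in $a\in E$, and put $a(z)=\sum_n a_nz^n$. The monomial $a^1_{n_1}\cdots a^N_{n_N}$ has \emph{charge} $N$ and \emph{degree} $\sum_i n_i$, and its level is defined by \eqref{eq:intro2}. A subscript $N$ will denote the component of charge $N$. Note that, in charge $N$,
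\begin{equation}\label{eq:threshold}
\lev\leq sN\quad\Longleftrightarrow\quad\deg\leq\tfrac12\beta N(N-1)\,.
\end{equation}
The algebra $A$ has derivations $\partial$ and $J_n$, $n\geq0$, given by
$$
\partial a(z)=a'(z)\,,\qquad J_na(z)=z^na(z)\,,\qquad\text{so that }\ [J_n,\partial]=nJ_{n-1}\,.
$$
For $u\in A$ we write $u(w)=e^{w\partial}u$.

An element $\Psi$ of the graded dual of $A_N$ is identified with the polynomial $\Psi(a(z_1)\cdots a(z_N))$, where each factor $a$ ranges over $E$. This is a symmetric or antisymmetric polynomial with values in $(E^*)^{\otimes N}$. The transposes of $\partial$ and $J_n$ are $\sum_i\partial_{z_i}$ and multiplication by $\sum_iz_i^n$.

\begin{definition}
A \emph{clustering algebra} is a quotient $Q=A/I'$ by an ideal which is graded by charge and degree and is stable under $\partial$ and all $J_n$. It is \emph{finitely presented} if $I'$ is generated by finitely many elements and their derivatives. We denote by $Z_N(Q)$ the graded dual of $Q_N$.
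\end{definition}

The space $Z_N(Q)$ is stable under translations and under multiplication by symmetric polynomials. The coefficients of its elements with respect to one variable lie in $Z_{N-1}(Q)$. Explicitly, $\Psi\in Z_N(Q)$ if and only if
\begin{equation}\label{eq:condition}
(r\Psi)(w;z):=\Psi\big(r(w)\,a(z_1)\cdots a(z_{N-n})\big)=0
\end{equation}
for all $n\leq N$ and all $r\in I'_n$. It is enough to check this for differential generators of $I'$.

The map $a_n\mapsto a_{(-n-1)}\vac$ presents $P$ as a clustering algebra $A/I$, and $Z_N(P)$ is the space of conformal wave functions. Since $J_n$ lowers the degree by $n$, every finite subset of $I$ is contained in an ideal $I'\subset I$ which defines a finitely presented clustering algebra.

\begin{lemma}\label{lem:hamiltonian}
If $Q$ is a nonzero finitely presented clustering algebra, then there is a special Hamiltonian whose space of zero modes is $Z_N(Q)$ for every $N$.
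\end{lemma}

\begin{proof}
Choose a finite-dimensional graded space $\mc R$ of differential generators of $I'$ which is stable under $J_1$. On $A_n$ we have $[J_1,\partial]=n$, and $J_1$ is locally nilpotent. Hence $\mb C[\partial]\mc R_n=\mb C[\partial]\otimes\mc R_n'$, where $\mc R'_n$ is the kernel of $J_1$ in $\mb C[\partial]\mc R_n$, and $\mc R_n'$ is finite-dimensional.

An element $r\in\mc R'_n$ vanishes on the multiples of $z_1+\dots+z_n$. So $(r\Psi)(w;z)$ is obtained by setting the centre of mass of $n$ particles equal to $w$ and taking the scalar product with a fixed polynomial in their relative coordinates. Let $\Pi_n$ be the projector onto the span of these polynomials. The summands of \eqref{eq:intro3} are non-negative operators, so $H\Psi=0$ is equivalent to \eqref{eq:condition}.
\end{proof}

\subsection{A density inequality}\label{sec:2.3}

The next lemma is the classical bound for the weight of a seminvariant. Related inequalities occur in the theory of patterns of zeros \cite{WW08}.

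\begin{lemma}\label{lem:top}
Let $0\neq\Psi\in Z_N(Q)$, $N\geq3$, be homogeneous and translation invariant, and let $d$ be its degree in $z_1$. Let $\Psi^\downarrow\in Z_{N-1}(Q)$ be a nonzero component of the coefficient of $z_1^d$. Then $\deg\Psi\leq Nd/2$, the polynomial $\Psi^\downarrow$ is homogeneous and translation invariant, and
$$
\frac{\deg\Psi^\downarrow}{(N-1)(N-2)}\leq\frac{\deg\Psi}{N(N-1)}\,.
$$
\end{lemma}

\begin{proof}
The polynomials of degree at most $d$ in each variable form a finite-dimensional $\mf{sl}_2$-module. In it, $\Psi$ is a lowest weight vector of weight $2\deg\Psi-Nd$, so this number is not positive. Hence $\deg\Psi^\downarrow=\deg\Psi-d\leq\frac{N-2}{N}\deg\Psi$. The translation invariance of $\Psi^\downarrow$ follows by taking the coefficient of $z_1^d$ in $\sum_i\partial_{z_i}\Psi=0$.
\end{proof}

\begin{definition}
A clustering algebra $Q$ is \emph{dilute} if, for some $n\geq2$, the space $Q_n$ vanishes in all levels $\leq sn$.
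\end{definition}

\begin{lemma}\label{lem:dilute}
If $Q$ is dilute, there is $\delta>0$ such that, for all $N\geq n$, the space $Q_N$ vanishes in degrees less than $(\frac12\beta+\delta)N(N-1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:threshold} there is such a $\delta$ for $N=n$. A nonzero homogeneous element of $Z_N(Q)$ of least degree is translation invariant, and we apply Lemma \ref{lem:top} to it $N-n$ times.
\end{proof}

\section{Cluster operators and localization}\label{sec:3}

\subsection{The operators $\xi_n$}\label{sec:3.1}

Fix a homogeneous preimage $X\in A_k$ of $e^\alpha$. It is even and has level $0$. From \eqref{eq:Delta} we get
\begin{equation}\label{eq:Delta-a}
\Delta(y)a(w)=(y-w)^ba(w)\Delta(y)\,.
\end{equation}
Hence the image of $X(y)a(w)$ in $V[[y,w]]$ is divisible by $(y-w)^b$. So $I$ contains the elements
\begin{equation}\label{eq:admissible}
J_nX\quad(n>0)\,,\qquad\quad Xa_i\quad(a\in E,\ 0\leq i<b)\,,
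\end{equation}
which span a finite-dimensional space. We call a clustering algebra $Q=A/I'$ \emph{admissible} if $I'\subset I$ and $I'$ contains the elements \eqref{eq:admissible}.

Let $Q$ be admissible. Then $J_nX(y)=ky^nX(y)$ in $Q$. Therefore, for $\Psi\in Z_{N+k}(Q)$ and a symmetric polynomial $g$,
\begin{equation}\label{eq:X-linear}
\big(X(g\Psi)\big)(y;z)=g(y,\dots,y,z_1,\dots,z_N)\,(X\Psi)(y;z)\,.
\end{equation}
By the second set of relations in \eqref{eq:admissible}, the quotient
\begin{equation}\label{eq:xi}
\frac{(X\Psi)(y;z_1,\dots,z_N)}{\prod_{i}(y-z_i)^b}
\end{equation}
is a polynomial. Its coefficients in $y$ lie in $Z_N(Q)$, as one sees by expanding the inverse of the denominator in powers of $y^{-1}$. We define
$$
\xi(y)=\sum_{n\geq0}\xi_ny^n:\ Q_N\to Q_{N+k}[[y]]
$$
as the transpose of the map sending $\Psi$ to \eqref{eq:xi}. This definition is compatible with the surjections between admissible algebras. By \eqref{eq:vertex} and \eqref{eq:Delta-a}, for $Q=P$ it gives the restriction of the operator $\xi(y)$ of \eqref{eq:Delta}. In particular, $\xi_0=S$ is injective on $P$.

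\begin{lemma}\label{lem:xi}
The operators $\xi_n$ commute with each other, $\xi_n$ raises the level by $n$, and
\begin{equation}\label{eq:xi-rel}
\begin{gathered}
a(w)\xi(y)=(y-w)^b\xi(y)a(w)\,,\\
[J_n,\xi(y)]=ky^n\xi(y)\,,\qquad[\partial,\xi(y)]=\xi'(y)\,.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:X-linear}, the transpose of $\xi(y_1)\xi(y_2)$ sends $\Psi$ to
$$
\frac{\Psi\big(X(y_1)X(y_2)a(z_1)\cdots a(z_N)\big)}{(y_1-y_2)^{kb}\prod_i(y_1-z_i)^b(y_2-z_i)^b}\,,
$$
which is symmetric in $y_1,y_2$. The operator $\xi_n$ raises the degree on $Q_N$ by $\deg X+bN+n$, which gives the statement about the level. The relations \eqref{eq:xi-rel} follow from \eqref{eq:xi}, from \eqref{eq:X-linear}, and from the translation covariance of \eqref{eq:xi}, respectively.
\end{proof}

Thus $Q$ is a module over $B=\mb C[\xi_0,\xi_1,\dots]$. We say that the monomial $\xi_{n_1}\cdots\xi_{n_D}$ has \emph{length} $D$ and level $\sum_in_i$. We give $B$ the derivation defined by $\partial\xi(y)=\xi'(y)$, and write $g(w)=e^{w\partial}g$ for $g\in B$. Let $\mf m\subset B$ be the ideal generated by all $\xi_n$, and let $\mf c_j$ be the ideal generated by the coefficients of $\xi(y)^j$.

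If $\mf e$ is a product of ideals of these two kinds, then $\mf e$ is stable under $\partial$, and by \eqref{eq:xi-rel} the space $\mf eQ$ is an ideal of $Q$ stable under $\partial$ and the $J_n$. In particular,
$$
\overline Q=Q/\mf mQ
$$
is a clustering algebra. Its dual consists of the wave functions with $X\Psi=0$, that is, those without clusters.

\subsection{The vertex algebra $Q[\xi_0^{-1}]$}\label{sec:3.2}

The following is a version of the semi-infinite construction of \cite{FS94}.

\begin{proposition}\label{prop:local}
Let $Q$ be admissible. Then $M=Q[\xi_0^{-1}]$ is a vertex algebra, graded by the weight $\lev+\frac12\beta J_0^2$ and generated by $E$ and $\xi_0^{-1}1$. The natural map $M\to V$ is a surjective homomorphism. In particular, $V=P[\xi_0^{-1}]$.
\end{proposition}

\begin{proof}
We extend the operators to $M$ by the formulas ($u\in Q$)
\begin{gather*}
a(w)\xi_0^{-j}u=w^{-bj}\xi_0^{-j}a(w)u\,,\qquad
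J_n\xi_0^{-j}u=\xi_0^{-j}(J_n-jk\delta_{n,0})u\,,\\
\partial\xi_0^{-j}u=\xi_0^{-j}\partial u-j\xi_0^{-j-1}\xi_1u\,.
\end{gather*}
By \eqref{eq:xi-rel} these operators are well defined, and they still satisfy \eqref{eq:xi-rel}, $[J_n,\partial]=nJ_{n-1}$ and $[J_n,a(w)]=w^na(w)$. The fields $a(w)$ commute with each other. The identity $[\partial,a(w)]=a'(w)$ on $M$ follows from the same identity on $Q$ and from $a(w)\xi_1=(w^b\xi_1-bw^{b-1}\xi_0)a(w)$.

Define $\Delta(z)$ on $M$ by \eqref{eq:Delta}. It sends every vector to a Laurent polynomial, and so does its inverse. It satisfies \eqref{eq:Delta-a}, as well as
$$
[\partial,\Delta(z)]=\Delta'(z)\,,\qquad\Delta(z)\xi(w)=(z-w)^{kb}\xi(w)\Delta(z)\,.
$$
The power series $\xi(z)$ is invertible on $M$. So $x(z)=\xi(z)^{-1}\Delta(z)^{-1}$ is a translation covariant field, and
\begin{gather*}
(z-w)^bx(z)a(w)=\xi(z)^{-1}a(w)\Delta(z)^{-1}=(z-w)^ba(w)x(z)\,,\\
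x(z)x(w)=(z-w)^{kb}\xi(z)^{-1}\xi(w)^{-1}\Delta(z)^{-1}\Delta(w)^{-1}=x(w)x(z)\,.
\end{gather*}
The lowest coefficient of $x(z)\xi_0^{-j}1$ is $\xi_0^{-j-1}1$, and the coefficients of the fields $a(w)$ generate $M$ from these vectors. Both $a(z)1$ and $x(z)1$ are regular at $z=0$. The existence theorem \cite[Thm.~4.5]{Kac98} now makes $M$ a vertex algebra with vacuum $1$.

The map $\xi_0^{-j}u\mapsto S^{-j}u$ intertwines $a(z)$ and $x(z)$ with $Y(a,z)$ and $Y(e^{-\alpha},z)$. Hence it is a homomorphism, and it is surjective by Definition \ref{def:datum}(iv). For $Q=P$ it is also injective.
\end{proof}

\subsection{A $B$-linear product on $P$}\label{sec:3.3}

Multiplication in $P$ does not commute with $B$. We correct it by removing the Jastrow factor. For $u\in P_{n'}$, $v\in P_n$ and $\Psi\in Z_{n'+n}(P)$, let
\begin{equation}\label{eq:Y}
\Psi\big(\mc Y(u,w)v\big)=\Big\langle\Psi(w+z',z'')\prod_{i=1}^{n'}\prod_{j=1}^{n}(w+z'_i-z''_j)^{-\beta}\,,\ u\otimes v\Big\rangle\,.
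\end{equation}
Here the product is expanded in non-negative powers of $z',z''$, and $u$ and $v$ are paired with the variables $z'$ and $z''$, respectively. The right-hand side is well defined, since $\Psi(w+z',z'')$ lies in $(Z_{n'}(P)\otimes Z_n(P))[w]$ and the product is symmetric in each group of variables.

We write $\mc Y(u,w)=\sum_{\eta\in\mb Q}\mc Y_\eta(u)w^\eta$. Counting degrees gives, for homogeneous $u$ and $v$,
\begin{equation}\label{eq:Y-level}
\lev\big(\mc Y_\eta(u)v\big)=\lev u+\lev v+\eta\,.
\end{equation}

\begin{lemma}\label{lem:Y}
For $g\in B$ we have
$$
\mc Y(u,w)\,gv=g\,\mc Y(u,w)v\,,\qquad\mc Y(gu,w)v=g(w)\,\mc Y(u,w)v\,.
$$
\end{lemma}

\begin{proof}
It suffices to treat the coefficients of $\xi(y)$. Replace $v$ by $\xi(y)v$ in \eqref{eq:Y}. By \eqref{eq:X-linear}, the $k$ variables of the cluster contribute the factor $\prod_i(w+z_i'-y)^{-b}$, and the definition of $\xi(y)$ contributes $\prod_j(y-z_j'')^{-b}$. Since $b$ is even, together they form the denominator of \eqref{eq:xi} at the point $(w+z',z'')$. This proves the first formula. If instead $u$ is replaced by $\xi(y)u$, the same computation applies with the cluster at $w+y$.
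\end{proof}

\section{Wave functions without clusters}\label{sec:4}

From now on $V$ is $C_2$-cofinite. The goal of this section is the following result.

\begin{theorem}\label{thm:dilute}
The clustering algebra $\overline P=P/\mf mP$ is dilute.
\end{theorem}

Denote by $\mf a_n$ the sum of the components of $P_n$ of level at most $sn$. We have to show that $\mf a_n\subset\mf mP$ for some $n\geq2$. We first prove weaker inclusions, which hold after multiplication by elements of $B$, and then we cancel these factors. We will often use the fact that all levels in $P$ and in $B$ are non-negative.

\subsection{Levi's lemma and a first relation}\label{sec:4.1}

We need only a weak form of the lemma of \cite{Lev42}.

\begin{lemma}\label{lem:levi}
A monomial in $B$ of length $D$ and level less than $D^2/(2j)-D$ lies in $\mf c_j$.
\end{lemma}

\begin{proof}
The coefficient of $y^{ij}$ in $\xi(y)^j$ is $\xi_i^j$ plus monomials of the same length and level for which the sum of the squares of the indices is larger. Hence $B/\mf c_j$ is spanned by the monomials with all exponents less than $j$. Such a monomial of length $D$ has level at least $\sum_{t=0}^{D-1}\lfloor t/j\rfloor\geq D^2/(2j)-D$.
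\end{proof}

\begin{lemma}\label{lem:first}
There are $n_0\geq2$ and $j_0\geq1$ such that $\xi_0^{j_0}\mf a_{n_0}\subset\mf m^{j_0+1}P$.
\end{lemma}

\begin{proof}
We start from the spanning property of \cite{GN03}, in the following form. The algebra $\gr V$ of \cite{Li05} is commutative, and it is generated by finitely many homogeneous elements $g$ of positive weight in $V/C_2(V)$ and their derivatives. These elements are nilpotent. By the proof of Lemma \ref{lem:levi}, the part of $V$ of weight at most $\lambda$ is therefore spanned by vectors
\begin{equation}\label{eq:GN}
g^1_{(-i_1)}\cdots g^t_{(-i_t)}\vac\,,\qquad t\leq C\sqrt{\lambda+1}\,,
\end{equation}
where $C$ is a constant and the $g^i$ belong to a fixed finite set.

Let $F_d=B[\xi_0^{-1}](P_0+\dots+P_d)\subset V$. Consider the elements $g\in V$ for which there is a constant $c$ with $g_{(i)}F_d\subset F_{d+c}$ for all $i$ and $d$. They form a vertex subalgebra. By \eqref{eq:xi-rel} and \eqref{eq:vertex}, it contains $E$, with $c=1$, and $e^{-\alpha}$, with $c=0$. So it is $V$, and the vectors \eqref{eq:GN} lie in $F_d$ with $d=O(\sqrt{\lambda+1})$.

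A power of $\xi_0$ moves any vector to a charge between $0$ and $k-1$ without changing its level, and in these charges weight and level differ by a bounded amount. Hence $\mf a_n\subset F_d$ with $d=O(\sqrt n)$. Take $n_0\geq2$ with $\mf a_{n_0}\subset F_{n_0-1}$. Clearing denominators, we find $j_0$ such that $\xi_0^{j_0}\mf a_{n_0}\subset B(P_0+\dots+P_{n_0-1})$. Comparing charges, we see that only monomials of length greater than $j_0$ contribute.
\end{proof}

\subsection{Repulsion}\label{sec:4.2}

A relation as in Lemma \ref{lem:first} forces an extra zero between a group of $j$ clusters and each dense group of electrons. The next lemma counts these zeros.

\begin{lemma}\label{lem:repulsion}
Let $n\geq2$ and $j\geq1$, and let $\mf e$ be either $\mf m^{j+1}$ or $\mf c_j\mf m$. Assume that $\xi_0^j\mf a_n\subset\mf eP$. Then there is $\varepsilon>0$ with the following property. Let $r\geq1$ and let $N$ be sufficiently large in terms of $r$. If $g$ is a product of $r$ coefficients of $\xi(y)^j$ and $u\in P_N$ is homogeneous with $\lev g+\lev u<\varepsilon rN$, then
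$$
gu\in\mf e\,\mf c_j^{r-1}P\,.
$$
\end{lemma}

\begin{proof}
Let $\mf a\subset P$ be the differential ideal generated by $\mf a_n$. Since $\mf a_n$ is stable under the $J_i$, the quotient $P/\mf a$ is a clustering algebra, and it is dilute by construction. Let $\delta$ be given by Lemma \ref{lem:dilute}, and put $K=\lceil\varepsilon N\rceil$.

We claim that, if $\varepsilon$ is small and $N$ is large, no nonzero homogeneous $\Psi\in Z_N(P)$ of level less than $\delta N^2/2$ vanishes on $\mf a^K$. Suppose that $\Psi$ does, and let $K'<K$ be maximal with $\Psi(\mf a^{K'})\neq0$. For a suitable product $v$ of $K'$ derivatives of homogeneous elements of $\mf a_n$, the functional $\Psi(v\,\cdot)$ is a nonzero element of $Z_{N-nK'}(P/\mf a)$. Hence
$$
\deg\Psi\geq(\tfrac12\beta+\delta)(N-nK)(N-nK-1)\,.
$$
For small $\varepsilon$ and large $N$ this gives $\lev\Psi\geq\delta N^2/2$, which proves the claim.

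Next we show that
\begin{equation}\label{eq:zero}
\xi(w)^j\big(v(w)\,p\big)\in(\mf eP)[[w]]\qquad\text{for all }v\in\mf a_n,\ p\in P\,.
\end{equation}
For $p=1$ the left-hand side is $e^{w\partial}(\xi_0^jv)$, and \eqref{eq:zero} holds by assumption. For $p=a(z_1)\cdots a(z_t)$, relation \eqref{eq:xi-rel} gives
$$
\prod_i(w-z_i)^{bj}\ \xi(w)^j\big(v(w)p\big)=p\cdot\xi(w)^jv(w)\,.
$$
The right-hand side has coefficients in the ideal $\mf eP$. Since multiplication by a nonzero polynomial is injective on $(P/\mf eP)[[w,z]]$, we get \eqref{eq:zero}.

Suppose now that $gu\notin\mf e\mf c_j^{r-1}P$. Choose a functional $\varphi$, homogeneous of level $\lambda=\lev g+\lev u$, which vanishes on $\mf e\mf c_j^{r-1}P$ but not on $gu$. For large $N$ the claim applies to $\varphi(g\,\cdot)\in Z_N(P)$. So there are $v_1,\dots,v_K\in\mf a_n$ and $p\in P$ such that the polynomial
$$
\varphi\Big(\xi(y_1)^j\cdots\xi(y_r)^j\big(v_1(w_1)\cdots v_K(w_K)\,p\big)\Big)
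$$
is nonzero. Its total degree in $y_1,\dots,y_r$ is at most $\lambda$. By \eqref{eq:zero} it is divisible by all the differences $y_l-w_i$. Hence $\lambda\geq rK\geq\varepsilon rN$, a contradiction.
\end{proof}

We use Lemma \ref{lem:repulsion} twice. The first application gives a relation which reproduces the ideal $\mf c_j$, and can therefore be iterated.

\begin{lemma}\label{lem:second}
There are $n_1\geq2$ and $j_1\geq1$ such that $\xi_0^{j_1}\mf a_{n_1}\subset\mf c_{j_1}\mf mP$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the constant of Lemma \ref{lem:repulsion} for the relation of Lemma \ref{lem:first}, and fix an integer $r>2s/\varepsilon$. Let $n$ be large, and put $j=\lceil n^{2/3}\rceil$ and $D_1=j+\lfloor n/2k\rfloor$. We prove by induction that $\xi_0^j\mf a_n\subset\mf m^DP$ for $j\leq D\leq D_1$. The case $D=j$ is obvious.

Suppose the inclusion holds for some $D<D_1$. Then each element of $\xi_0^j\mf a_n$ is a sum of homogeneous terms $gu$, where $g$ is a monomial of length $D$, the element $u$ has charge $n-k(D-j)\geq n/2$, and $\lev g+\lev u\leq sn$. Since $D\geq n^{2/3}$ and $n$ is large, we may apply Lemma \ref{lem:levi} $r$ times. This writes $g$ as a combination of products $g'g''$ of the same level as $g$, where $g''$ is a product of $r$ coefficients of $\xi(y)^{j_0}$ and $g'$ is a monomial of length $D-rj_0$. By Lemma \ref{lem:repulsion}, $g''u\in\mf m^{rj_0+1}P$. Hence $gu\in\mf m^{D+1}P$, which completes the induction.

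Finally, $D_1^2/(2j)-D_1$ grows like $n^{4/3}$. By Lemma \ref{lem:levi}, for large $n$ every monomial of length $D_1$ and level at most $sn$ lies in $\mf c_j$. As $D_1>j$, it lies in $\mf c_j\mf m$.
\end{proof}

\begin{proposition}\label{prop:absorb}
For every $L>0$ there is an ideal $\mf c\subset B$, stable under $\partial$ and containing a power of each $\xi_i$, with the following property. For all sufficiently large $N$, and all homogeneous $g\in\mf c$ and $u\in P_N$ with $\lev g+\lev u\leq LN$, we have
$$
gu\in\mf m^{\lfloor N/2k\rfloor}P\,.
$$
\end{proposition}

\begin{proof}
Let $\varepsilon$ be the constant of Lemma \ref{lem:repulsion} for the relation of Lemma \ref{lem:second}. Fix an integer $r>2L/\varepsilon$ and put $\mf c=\mf c_{j_1}^r$. By Lemma \ref{lem:levi}, this ideal contains a power of each $\xi_i$.

We may assume that $g$ is a product of $r$ coefficients of $\xi(y)^{j_1}$. Lemma \ref{lem:repulsion} gives $gu\in\mf c\mf mP$. So $gu$ is a sum of homogeneous terms $\xi_ig'u'$, where $g'$ has the same form as $g$, $u'\in P_{N-k}$, and $\lev g'+\lev u'\leq LN$. We repeat the argument with $g'u'$, which is possible as long as the charge is at least $N/2$.
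\end{proof}

\subsection{Koszul cycles}\label{sec:4.3}

It remains to cancel the ideal $\mf c$. Put $L=\lceil7h\rceil+1$ and $\mu=4kL$, and let $\mf c$ be given by Proposition \ref{prop:absorb}. Choose $R\geq1$ such that all monomials of length $R$ in $\xi_0,\dots,\xi_\mu$ lie in $\mf c$. Denote these monomials by $m_1,\dots,m_q$.

\begin{lemma}\label{lem:row}
Let $N$ be sufficiently large, let $u\in P_N$ be homogeneous, and let $T=\mc Y_\eta(u)$. Let $\Omega$ be the sum of the components of some $P_n$ of level at most $\lambda$. Put $\lambda'=\lev u+\lambda+\eta$, and assume that
\begin{equation}\label{eq:budget}
\lev u+\lambda'+\mu R\leq LN\,.
\end{equation}
Then for each $i$ there are $B$-linear maps $Z_1,\dots,Z_q:P\to\mf mP$, raising the charge by $N$, such that $m_iT=\sum_lm_lZ_l$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $v\in\Omega$ and $m=m_i$. Taylor's formula gives $m=\sum_{t\geq0}\frac{(-w)^t}{t!}(\partial^tm)(w)$. By Lemma \ref{lem:Y},
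$$
m\,\mc Y(u,w)v=\sum_{t\geq0}\frac{(-w)^t}{t!}\,\mc Y\big((\partial^tm)u,w\big)v\,.
$$
By \eqref{eq:Y-level}, the exponents of $w$ in $\mc Y(u,w)v$ are at least $-\lev u-\lambda$. Since $(\partial^tm)(w)$ is a power series, only the terms with $t\leq\lambda'$ contribute to the coefficient of $w^\eta$.

For these $t$ we have $\partial^tm\in\mf c$, and $\lev(\partial^tm)+\lev u\leq LN$ by \eqref{eq:budget}. By Proposition \ref{prop:absorb}, $(\partial^tm)u$ is a sum of homogeneous terms $gp$, where $g$ is a monomial of length $D=\lfloor N/2k\rfloor$. We apply Lemma \ref{lem:Y} again and take the coefficient of $w^\eta$. This expresses $mT$, on $\Omega$, as a combination of operators $g'\mc Y_{\eta'}(p)$, where $g'$ is a monomial of length $D$. Each of these operators changes charge and level in the same way as $mT$.

The terms with $\lev g'>\lambda'+\mu R$ vanish on $\Omega$, and we omit them. The remaining sum is finite, and in it $\lev g'\leq LN$. So at most $LN/\mu=N/4k$ factors of $g'$ have index greater than $\mu$. For large $N$ it follows that $g'\in m_l\mf m$ for some $l$. The operators $\mc Y_{\eta'}(p)$ are $B$-linear, and the lemma follows.
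\end{proof}

Let $\Lambda$ be the exterior algebra on $\theta_1,\dots,\theta_q$, and consider the Koszul differential
$$
\iota=\sum_lm_l\otimes\frac{\partial}{\partial\theta_l}
$$
on $P\otimes\Lambda$. It preserves the total level if $\theta_l$ is given the level of $m_l$. Linear maps and functionals on $P$ are applied to $P\otimes\Lambda$ coefficientwise. We call $\Psi\in Z_N(\overline P)$ \emph{dense} if it is nonzero, homogeneous, translation invariant and of level at most $sN$.

\begin{proposition}\label{prop:koszul}
Let $0\leq t\leq q$. For all sufficiently large $N$ and every dense $\Psi\in Z_N(\overline P)$, there is $\zeta\in P_N\otimes\Lambda^t$ such that $\iota\zeta=0$ and $\Psi(\zeta)\neq0$.
\end{proposition}

\begin{proof}
The case $t=0$ is clear. We assume the statement for some $t<q$ and prove it for $t+1$, in three steps.

\smallskip
\emph{Step 1: we may assume that $\Psi$ has degree at most $\beta N+2s$ in each variable.}
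Put $\Psi_N=\Psi$ and $\Psi_{n-1}=\Psi_n^\downarrow$ for $n\geq3$. These polynomials are dense, by Lemma \ref{lem:top} and \eqref{eq:threshold}. Let $d_n$ be the degree of $\Psi_n$ in one variable. Then
$$
\lev\Psi_n-\lev\Psi_{n-1}=d_n+h-\beta(n-\tfrac12)\,.
$$
The sum of these differences over $N/2<n\leq N$ is at most $sN$. Hence $d_n\leq\beta n+2s$ for some $n$ in this range. By \eqref{eq:Y}, each $\Psi_{i-1}$ is the composition of $\Psi_i$ with a $B$-linear map $\mc Y_\eta(a)$, where $a\in E$ and $\eta=d_i-\beta(i-1)$. Since $B$-linear maps send cycles to cycles, we may replace $\Psi$ by $\Psi_n$.

\smallskip
\emph{Step 2: splitting the variables.}
Let $d\leq\beta N+2s$ be the degree of $\Psi$ in one variable. Divide the variables into a group $z'$ of size $n'=\lceil N/2\rceil$ and a group $z''$ of size $n=\lfloor N/2\rfloor$. Let $\Phi(z',z'')$ be the homogeneous component of $\Psi$ of least degree $\rho$ in $z''$. It is invariant under translations of $z''$. Since the iterated top coefficient $\Psi_n$ is a coefficient of $\Psi$ with respect to $z'$, we have $\rho\leq\deg\Psi_n\leq\frac12\beta n(n-1)$.

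Let $\kappa$ be the order of vanishing of $\Phi$ at $z'=(1,\dots,1)$. The polynomial $(\prod_iz_i')^d\,\Phi(1/z',z'')$ has the same order there, and it is homogeneous in $z'$ of degree $n'd-\deg\Psi+\rho$. Using $\deg\Psi\geq\frac12\beta N^2-hN$, we obtain
$$
\kappa\leq n'd-\deg\Psi+\rho\leq\tfrac12\beta n'^2+2sn'+hN\,.
$$
Choose $u\in P_{n'}$ of degree $\kappa$ such that $\Psi'(z'')=\langle\Phi(1+z',z''),u\rangle$ is nonzero. Then
\begin{equation}\label{eq:lev-u}
\lev u\leq2sn'+hN+hn'\leq5hn'\,.
\end{equation}
By the minimality of $\rho$ and $\kappa$, only the constant term of the product in \eqref{eq:Y} contributes when $v$ has degree $\rho$. Therefore $\Psi'=\Psi\circ T$, where $T=\mc Y_\eta(u)$ and $\eta=\deg\Psi-\beta nn'-\kappa-\rho$. As $T$ is $B$-linear, $\Psi'$ vanishes on $\mf mP$. So $\Psi'\in Z_n(\overline P)$ is dense.

\smallskip
\emph{Step 3: extending a cycle.}
By induction there is a cycle $\zeta\in P_n\otimes\Lambda^t$ with $\Psi'(\zeta)\neq0$, and we may take it homogeneous for the total level. Its coefficients then have level at most $\lambda=\lev\Psi'+q\mu R$. In the notation of Lemma \ref{lem:row},
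$$
\lambda'=\lev\Psi+q\mu R\leq2hn'+q\mu R\,.
$$
Together with \eqref{eq:lev-u} and $L\geq7h+1$, this shows that \eqref{eq:budget} holds, with $n'$ in place of $N$, once $N$ is large.

Since $t<q$, there is an index $i$ with $\theta_i\wedge\Psi'(\zeta)\neq0$. Take $Z_1,\dots,Z_q$ from Lemma \ref{lem:row}, and put
$$
T_l=\delta_{il}T-Z_l\,,\qquad\zeta'=\sum_l\theta_l\wedge T_l\zeta\in P_N\otimes\Lambda^{t+1}\,.
$$
The maps $T_l$ are $B$-linear, so
$$
\iota\zeta'=\sum_lm_lT_l\zeta-\sum_l\theta_l\wedge T_l(\iota\zeta)=0\,.
$$
Since $\Psi$ vanishes on $\mf mP$, we have $\Psi(\zeta')=\theta_i\wedge\Psi'(\zeta)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dilute}]
One of the monomials $m_l$ is $\xi_0^R$, which is injective on $P$. So $P\otimes\Lambda^q$ contains no nonzero cycle. By Proposition \ref{prop:koszul} with $t=q$, there are no dense elements in $Z_N(\overline P)$ for large $N$. A nonzero homogeneous element of $Z_N(\overline P)$ of least degree is translation invariant, so its level must exceed $sN$.
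\end{proof}

\section{Construction of the parent Hamiltonian}\label{sec:5}

For an admissible algebra $Q$ we denote by $K(Q)$ the kernel of the map $Q\to P$. A polynomial in $Z_N(Q)$ is conformal if and only if it vanishes on $K(Q)$.

\subsection{Relations of bounded level}\label{sec:5.1}

\begin{lemma}\label{lem:fg}
Let $Q$ be admissible, with $\overline Q$ dilute. Then for every $\lambda$ the sum $Q^{\leq\lambda}$ of the components of $Q$ of level at most $\lambda$ is a finitely generated $\mb C[\xi_0]$-module.
\end{lemma}

\begin{proof}
The $B$-module $Q$ is generated by homogeneous lifts of a basis of $\overline Q$. By Lemma \ref{lem:dilute}, only finitely many of them have level at most $\lambda$. Moreover, there are only finitely many monomials in $\xi_1,\xi_2,\dots$ of bounded level.
\end{proof}

\begin{proposition}\label{prop:low}
For every $\ell$ there is a finitely presented admissible algebra $Q$ such that $\overline Q$ is dilute and $K(Q)^{\leq\ell}=0$.
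\end{proposition}

\begin{proof}
By Theorem \ref{thm:dilute}, there is $n\geq2$ such that $\overline P_n$ vanishes in levels $\leq sn$. Let $Q'$ be a finitely presented admissible algebra whose relations include the finite-dimensional space of all elements of $I_n$ of level at most $sn$. Then $\overline{Q'}$ is dilute. By Lemma \ref{lem:fg}, $K(Q')^{\leq\ell}$ is a finitely generated $\mb C[\xi_0]$-module. Adding preimages of its generators to the relations, we obtain $Q$.
\end{proof}

\subsection{Zhu's algebra and the localization}\label{sec:5.2}

For homogeneous $u$ of weight $\Delta_u$ in a vertex algebra graded by $\frac12\mb Z$, put
$$
u\circ v=\sum_{i\geq0}\binom{\lceil\Delta_u\rceil}{i}u_{(i-2)}v\,.
$$
For $\omega$ of weight $2$, put $\omega*v=(\omega_{(-1)}+2\omega_{(0)}+\omega_{(1)})v$. Let $o(u)=u_{(\Delta_u-1)}$ if $\Delta_u\in\mb Z$ and $o(u)=0$ otherwise, and extend $o$ linearly. On the lowest weight space of any graded module, the Borcherds identity gives
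\begin{equation}\label{eq:zhu}
o(u\circ v)=0\,,\qquad o(\omega*v)=o(\omega)o(v)\,,
\end{equation}
see \cite{Zhu96,KW94}.

\begin{proposition}\label{prop:torsion}
There is $\ell_0$ such that, for every admissible $Q$ with $K(Q)^{\leq\ell_0}=0$, each element of $K(Q)$ is annihilated by a power of $\xi_0$.
\end{proposition}

\begin{proof}
The term of highest weight in $u\circ v$ is $u_{(-2)}v$. So the span of all $u\circ v$ has finite codimension in $V$. Hence there are a nonzero polynomial $p$ and a finite sum such that
\begin{equation}\label{eq:p}
p(\omega*{})\vac=\sum_iu_i\circ v_i\,.
\end{equation}
Choose $\ell_0$ larger than the weights of all the terms in \eqref{eq:p}, than $h+2$ and $\frac12kb+2$, and than all real roots of $p$.

Let $M=Q[\xi_0^{-1}]$ be the vertex algebra of Proposition \ref{prop:local}. The kernel of $M\to V$ is the ideal $\mc K=K(Q)[\xi_0^{-1}]$. Its levels, and therefore its weights, are greater than $\ell_0$. So $M\to V$ is bijective in weights $\leq\ell_0$. In particular, $\omega$, $u_i$ and $v_i$ lift to $M$, and \eqref{eq:p} holds in $M$.

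For the same reason, $\omega_{(0)}g=\partial g$ and $\omega_{(1)}g=\Delta_gg$ for the generators $g\in E$ and $g=\xi_0^{-1}1$ of $M$. The commutator formula gives $[\omega_{(1)},g_{(n)}]=(\Delta_g-n-1)g_{(n)}$. Hence $o(\omega)=\omega_{(1)}$ is the weight operator on all of $M$.

Suppose that $\mc K\neq0$, and let $\Delta>\ell_0$ be its lowest weight. Applying $o$ to \eqref{eq:p} and using \eqref{eq:zhu} on the lowest weight space of $\mc K$, we get $p(\Delta)=0$. This contradicts the choice of $\ell_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:5.3}

We may assume that $\ell\geq\ell_0$. Let $Q$ be given by Proposition \ref{prop:low}, put $K=K(Q)$, and let $H$ be the Hamiltonian attached to $Q$ by Lemma \ref{lem:hamiltonian}. Its space of zero modes $Z_N(Q)$ contains $Z_N(P)$. Claim (a) is the equality $K^{\leq\ell}=0$.

By Lemma \ref{lem:fg} and Proposition \ref{prop:torsion}, $K^{\leq\lambda}$ is a finitely generated $\mb C[\xi_0]$-module on which $\xi_0$ is nilpotent. So it is finite-dimensional, and $Q_N^{\leq\lambda}=P_N^{\leq\lambda}$ for large $N$. The part of $V$ of level $\lambda$ and charge between $0$ and $k-1$ is finite-dimensional. Since $V=P[\xi_0^{-1}]$, all high powers of $\xi_0$ map this part into $P$. Thus, for large $N$, the level $\lambda$ component of $P_N$ is the whole subspace of $V$ of charge $N$ and level $\lambda$. This proves (b).

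We turn to (c). Let $Z_N^c\subset Z_N(Q)$ be the space of zero modes of degree at most $\beta N+c$ in each variable. It is finite-dimensional, graded and stable under translations. Its dual $U_N$ is a quotient of $Q_N$. For $\Psi\in Z^c_{N+k}$, the polynomial \eqref{eq:xi} has degree at most $\beta N+c$ in each $z_i$ and degree at most $k(b+c)$ in $y$. Therefore $U=\bigoplus_NU_N$ is a quotient $B$-module of $Q$ on which $\xi_i=0$ for $i>k(b+c)$. So $U$ is a module over a polynomial ring $B'$ in finitely many variables.

The dual of $(U/\mf mU)_N$ is $Z_N^c\cap Z_N(\overline Q)$. If this space is nonzero, it contains a nonzero homogeneous translation invariant element, whose degree is at most $\frac12N(\beta N+c)$ by Lemma \ref{lem:top}. For large $N$ this contradicts Lemma \ref{lem:dilute}. Hence $U$ is a finitely generated $B'$-module, and so is the image $\overline K$ of $K$ in $U$.

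Let $v\in K$. By Proposition \ref{prop:torsion} we have $\xi_0^jv=0$ for some $j$, and applying $e^{w\partial}$ gives
\begin{equation}\label{eq:last}
\xi(w)^jv(w)=0\,.
\end{equation}
Now $\xi(w)$ acts on $U$ as a polynomial in $B'[w]$. The image of $v(w)$ lies in $U[w]$, because each $U_N$ is finite-dimensional and graded.

Let $\mf p\subset B'$ be a prime ideal which does not contain all the $\xi_i$. Then $\xi(w)^j$ is nonzero modulo $\mf p$, so it acts injectively on $(\mf p^nU_{\mf p}/\mf p^{n+1}U_{\mf p})[w]$ for every $n$. By Krull's intersection theorem it acts injectively on $U_{\mf p}[w]$. By \eqref{eq:last}, $v$ vanishes in $U_{\mf p}$. Thus the finitely generated module $\overline K$ is supported at the origin, and hence it is finite-dimensional. For large $N$, every element of $Z_N^c$ therefore vanishes on $K$, which proves (c).
\qed

\begin{remark}
The conclusions of Theorem \ref{thm:main} remain true if finitely many further relations of $P$ are imposed on $Q$. If $E$ consists of primary vectors, we may use this freedom to make the relations stable under the Virasoro operators $L_n$, $n\geq0$. The conditions \eqref{eq:condition} are then independent of the local coordinate. In particular, the spaces of zero modes in (c) are invariant under the rotations of the sphere.
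\end{remark}

\end{document}
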